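\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathscr{L}}
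\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Riccb}{\operatorname{Ric}_{\mathrm{cb}}}
\newcommand{\inn}[1]{\langle #1\rangle}

\title{Ricci curvature of quantum spheres and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the heat flow on the Podle\'s sphere $S_q^2$ contracts Connes' distance at the exact rate $(q+q^{-1})/2$, and we obtain a positive curvature bound on every irreducible quantum flag manifold of classical type. For the seminorm given by the length of the gradient, we compute the complete Ricci curvature of all irreducible quantum flag manifolds. It is positive for the projective spaces and equals $-\infty$ in every other case.
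\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel's theory of compact quantum metric spaces \cite{Rie} describes the metric of a non-commutative space by a Lipschitz seminorm $L$ on a $C^*$-algebra, or dually by the distance
\[
d_L(\mu,\nu):=\sup\{|\mu(x)-\nu(x)| \mid L(x)\leq 1\}
\]
between states. In Riemannian geometry, this distance and the heat semigroup $(P_t)$ together detect curvature. By a theorem of von Renesse and Sturm \cite{vRS}, the Ricci curvature of a closed manifold is at least $\kappa$ if and only if
\begin{equation}\label{eq:intro}
L(P_tx)\leq e^{-\kappa t}L(x)\qquad\text{for all $x$ and all } t\geq0 .
\end{equation}
Ollivier \cite{Oll} took contraction estimates of this kind as the definition of a Ricci bound on a metric space, and Gao and Rouz\'e \cite{GaRo} extended the definition to operator algebras. Non-commutative curvature bounds based on gradient estimates are studied in \cite{CaMa, WiZh} and, for quantum groups of Kac type, in \cite{BGJ}.

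For $q$-deformed homogeneous spaces, metric and curvature have been studied separately. On the metric side, the D\k{a}browski--Sitarz Dirac operator $D_q$ \cite{DaSi} makes the Podle\'s sphere $S_q^2$ a compact quantum metric space \cite{AgKa}, which converges to the round sphere as $q\to1$ \cite{AKK1}. Kaad and Kyed recently proved a corresponding convergence theorem for quantum projective spaces \cite{KaKy}. On the algebraic side, Ricci tensors have been computed for $S_q^2$ by Majid \cite{Maj} and by Mesland and Rennie \cite{MeRe}. Matassa has established an Einstein condition for quantum projective spaces \cite{Mat1} and, for $q$ near $1$, for all irreducible quantum flag manifolds \cite{Mat2}. These tensor identities have not been shown to imply estimates on distances. The result closest to \eqref{eq:intro} is the theorem of Aguilar, Kaad and Kyed \cite{AKK1, AKK2} that the quantum Berezin transform does not increase the Lip-norm on $S_q^2$. Their argument corresponds to the value $\kappa=0$.

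The purpose of this paper is to find out whether these spaces are positively curved in the metric sense. We begin with $S_q^2$. Its heat semigroup multiplies the spherical harmonics of degree $n$ by $e^{-t[n][n+1]}$. We write $L_{D_q}^{\max}$ for the commutator seminorm on the full Lipschitz algebra $C^{\Lip}(S_q^2)$, $d_q$ for the resulting Connes distance, and $\Gamma$ for the carr\'e du champ of the semigroup.

\begin{theoremletter}\label{thm:A}
Let $q\in(0,1)$ and put $\kappa_q:=(q+q^{-1})/2$. For all $x\in C^{\Lip}(S_q^2)$, all states $\mu,\nu$ and all $t\geq0$ we have
\[
L_{D_q}^{\max}(P_tx)\leq e^{-\kappa_qt}L_{D_q}^{\max}(x)
\quad\text{and}\quad
d_q(\mu\circ P_t,\nu\circ P_t)\leq e^{-\kappa_qt}d_q(\mu,\nu).
\]
In neither inequality can $\kappa_q$ be increased. In contrast, there is no $\kappa\in\rr$ for which the Bakry--\'Emery estimate $\Gamma(P_tx)\leq e^{-2\kappa t}P_t\Gamma(x)$ holds on $\OO(S_q^2)$.
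\end{theoremletter}

Thus the curvature of $S_q^2$ tends to that of the unit sphere as $q\to1$, while two classically equivalent formulations of a Ricci bound disagree for every $q<1$.

Now let $M_q$ be any irreducible quantum flag manifold, that is, the $q$-deformation of an irreducible compact Hermitian symmetric space $M=G/H$. Let $\lambda>0$ be the eigenvalue of its Laplacian on the matrix coefficients of the adjoint representation. Classically, $M$ is an Einstein manifold with constant $\lambda/2$. If $G$ is of classical type, it has an irreducible representation $W$ which splits into two pieces under $H$. The derivative of a function is then an operator between these pieces, and its operator norm defines a seminorm $L_W$, see Section \ref{sec:R}. On $S_q^2$ this is a multiple of $L_{D_q}$.

\begin{theoremletter}\label{thm:B}
Let $q\in(0,1)$ and let $M_q$ be a quantum Grassmannian, quadric, Lagrangian Grassmannian or spinor variety. Then
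\[
L_W(P_tx)\leq e^{-\lambda t/2}L_W(x)
\]
for all $t\geq0$ and all matrices $x$ over $\OO(M_q)$.
\end{theoremletter}

In rank one, $L_W$ deforms the Riemannian metric. In higher rank it deforms a Finsler metric: on a Grassmannian, the gradient is measured by its operator norm rather than its Hilbert--Schmidt norm. The next theorem shows why we make this choice. It concerns the seminorm $L_\Gamma$ given by the Riemannian length of the gradient, see \eqref{eq:LGamma}, which exists in all types. We denote by $\Riccb(L)$ the largest $\kappa$ for which \eqref{eq:intro} holds for matrices $x$ of all sizes.

\begin{theoremletter}\label{thm:C}
For every $q\in(0,1)$ and every irreducible quantum flag manifold $M_q$,
\[
\Riccb(L_\Gamma)=
\begin{cases}
\lambda/2 & \text{if $M$ is a projective space},\\
-\infty & \text{otherwise}.
\end{cases}
\]
\end{theoremletter}

In higher rank, the Einstein condition of \cite{Mat2} therefore coexists with the absence of any complete Ricci bound for $L_\Gamma$, however close $q$ is to $1$.

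As an application of the positive results we obtain a transport--entropy inequality. Here $h$ is the Haar state and $S$ is the relative entropy. A version for all quantum projective spaces is given in Proposition \ref{p:transport}.

\begin{introcorollary}\label{cor:D}
Let $q=e^{-\hbar}\in(0,1)$. Every state $\mu$ on $C(S_q^2)$ satisfies
\[
d_q(\mu,h)^2\leq 2\,\frac{\tanh\hbar}{\hbar}\,S(\mu\,|\,h).
\]
\end{introcorollary}

Our starting point is the formula $\delta(x)=u\pa(x)u^*$ of \cite{AKK1, AKK2}, which conjugates the commutator with $D_q$ into an operator that commutes with all equivariant maps. Kaad and Kyed prove a formula of this kind for projective spaces and raise the question of the mechanism behind it \cite[Introduction]{KaKy}. In Section \ref{sec:R} we derive such a formula, for every $G$, from the defining property of the $R$-matrix. By itself it only gives $\kappa=0$. The gain in Section \ref{sec:contraction} comes from the fact that $\delta(P_tx)$ stays off-diagonal for a projection which the heat flow does not preserve. In Section \ref{sec:upper} we bound the curvature from above in terms of the eigenvalues of the braiding on the tangent space.

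We do not determine whether the constant in Theorem \ref{thm:B} is optimal in higher rank, and we have no substitute for $L_W$ in types $E_6$ and $E_7$. The upper bounds in Theorem \ref{thm:C} use matrices, whereas the one in Theorem \ref{thm:A} does not.

\medskip
\paragraph{\textbf{Notation.}}
Throughout, $q\in(0,1)$ and $[n]:=(q^n-q^{-n})/(q-q^{-1})$. Linear maps are applied entrywise to matrices, and rectangular matrices are made square by adding zeros. Norms are $C^*$-norms. The letter $C$ denotes a constant which may change from line to line.

\section{Preliminaries}

\subsection{Lipschitz seminorms and Ricci curvature}
Let $\B$ be a dense unital $*$-subalgebra of a $C^*$-algebra, and let $(P_t)_{t\geq0}$ be a semigroup of unital completely positive maps preserving $\B$.

\begin{dfn}
The \emph{Ricci curvature} $\Ric(L)$ of a $*$-invariant seminorm $L$ on $\B$ is the supremum of the $\kappa\in\rr$ for which \eqref{eq:intro} holds for all selfadjoint $x\in\B$. If $L$ is defined on matrices over $\B$, its \emph{complete Ricci curvature} $\Riccb(L)$ is the supremum of the $\kappa$ for which \eqref{eq:intro} holds for all matrices $x$. We put $\sup\emptyset=-\infty$.
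\end{dfn}

Neither number changes when $L$ is multiplied by a positive constant. The distance $d_L$ can be computed on selfadjoint elements, so \eqref{eq:intro} implies that $P_t$ contracts $d_L$ by the factor $e^{-\kappa t}$. The converse holds for lower semicontinuous Lip-norms, since these are recovered from $d_L$ on selfadjoint elements \cite[Theorem 4.1]{Rie}.

\subsection{Quantum groups and irreducible flag manifolds}
We refer to \cite{KlSc, NeTu} for the standard facts in this subsection. Let $G$ be a compact, simply connected, simple Lie group with simple roots $\alpha_i$, highest root $\theta$ and Weyl vector $\rho$. Short roots have squared length $2$, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. The Hopf $*$-algebra $\U:=\U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, and our conventions are
\begin{gather*}
K_iE_iK_i^{-1}=q_i^2E_i,\qquad [E_i,F_i]=\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad E_i^*=F_iK_i,\qquad K_i^*=K_i,\\
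\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot K_i^{-1}+1\ot F_i .
\end{gather*}
A \emph{module} is a finite dimensional unitary $\U$-module of type $1$. The matrix coefficients of all modules span the Hopf $*$-algebra $\A:=\OO(G_q)$. On its $C^*$-completion $C(G_q)$, the counit $\epsilon$ is bounded and the Haar state $h$ is faithful.

A module $W$ gives a unitary corepresentation $u=u^W\in\End(W)\ot\A$. The commuting actions of $\U$ on $\A$ are defined by $X\la u=uX$ and $u\ra X=Xu$. For $x\in\A$ and $Y\in\End(W)$ they satisfy
\begin{equation}\label{eq:actions}
(X\la x)^*=S(X)^*\la x^*,\qquad X\la(uYu^*)=u\,\ad(X)(Y)\,u^*,
\end{equation}
where $\ad(X)(Y):=X_{(1)}YS(X_{(2)})$. Let $Q$ act by $q^{-(2\rho,\mu)}$ on vectors of weight $\mu$. Since $Q$ implements $S^2$,
\begin{equation}\label{eq:qtrace}
(\Tr\ot\id)(Q\,uYu^*)=\Tr(QY)\,1 .
\end{equation}
If $W$ is irreducible, then in an orthonormal weight basis
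\begin{equation}\label{eq:orth}
h(u_{ij}u_{ij}^*)=Q_{jj}/\Tr(Q),\qquad h(u_{ij}^*u_{ij})=Q_{ii}^{-1}/\Tr(Q).
\end{equation}

Fix a simple root $\alpha_s$ with coefficient $1$ in $\theta$, and abbreviate $E_s,F_s,K_s$ to $E,F,K$. Let $\U_0\subseteq\U$ be generated by all the $K_i^{\pm1}$ and by the $E_i,F_i$ with $i\neq s$. It corresponds to a quantum subgroup $H_q$, with restriction map $r\colon\A\to\OO(H_q)$ and Haar state $h_H$. The \emph{irreducible quantum flag manifold} $M_q$ is defined by
\[
\B:=\OO(M_q):=\{x\in\A\mid X\la x=\epsilon(X)x\text{ for all }X\in\U_0\},
\]
and $C(M_q)$ denotes the closure of $\B$. The conditional expectation $\EE:=(\id\ot h_Hr)\Delta$ is the projection of $\A$ onto its $\U_0$-invariant part $\B$. It preserves $h$.

An irreducible module is graded by the coefficient of $\alpha_s$ in its weights, and its top and bottom components are irreducible over $\U_0$. The \emph{adjoint module} $V$ is the one with highest weight $\theta$. It has components in degrees $1,0,-1$, and its $\U_0$-invariant vectors form a line, spanned by a unit vector $e_0$. The symmetric space $M$ has rank one precisely when $G=SU(n+1)$ and $\alpha_s$ is an end node, that is, when $M=\cc P^n$.

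The map
\[
\pa\colon\B\to\A,\qquad \pa x:=q_s^{-1/2}E\la x,
\]
is a derivation. It corresponds to one of the two halves of the Heckenberger--Kolb calculus \cite{HeKo}. Its kernel is $\cc1$, because a vector of weight zero which is killed by all the $E_i$ is invariant. For matrices $x,y$ over $\B$ we put
\[
\Gamma^+(x,y):=q_s\,\EE\big(\pa x\,(\pa y)^*\big),\qquad
\Gamma^-(x,y):=q_s^{-1}\,\EE\big((\pa x)^*\,\pa y\big),
\]
and we write $\Gamma^\pm(x):=\Gamma^\pm(x,x)$. The \emph{gradient seminorm} is
\begin{equation}\label{eq:LGamma}
L_\Gamma(x):=\max\big\{\|\Gamma^+(x)\|,\|\Gamma^+(x^*)\|\big\}^{1/2}.
\end{equation}

\subsection{The Podle\'s sphere}
For $G=SU(2)$ we use the generators of \cite{AKK2}. The fundamental corepresentation is $\left(\begin{smallmatrix}a^*&-qb\\ b^*&a\end{smallmatrix}\right)$, where
\begin{equation}\label{eq:su2}
ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad a^*a+q^2bb^*=1=aa^*+bb^* .
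\end{equation}
The generators $e,f,k$ of \cite{AKK2} are related to ours by $K=k^{-2}$, $E=qek^{-1}$ and $F=q^{-1}kf$. Hence $\pa$ is the derivation called $\pa_1$ there, and
\begin{equation}\label{eq:podles}
L_{D_q}(x)=\max\{\|\pa x\|,\|\pa(x^*)\|\},\qquad \pa(ab^*)=b^{*2},\qquad \pa(ba^*)=-q^{-1}a^{*2}.
\end{equation}
We shall use the following consequence of \cite[Theorem B]{AKK2}: each $x\in C^{\Lip}(S_q^2)$ is a norm limit of elements $y\in\OO(S_q^2)$ with $L_{D_q}(y)\leq L_{D_q}^{\max}(x)$. In particular, $d_q$ can be computed on $\OO(S_q^2)$.

\subsection{The heat semigroup}
The \emph{Laplacian} of $M_q$ is
\[
\LL\colon\B\to\B,\qquad \LL x:=-\EE(FE\la x).
\]
Since $\la$ is a $*$-representation for the inner product $h(x^*y)$, we have
\begin{equation}\label{eq:dirichlet}
-h\big((\LL x)^*y\big)=h\big(\Gamma^-(x,y)\big).
\end{equation}
The operator $\LL$ commutes with $\ra$ and preserves the finite dimensional isotypic components of $\B$. The \emph{heat semigroup} $P_t:=e^{t\LL}$ is therefore well defined, and \eqref{eq:dirichlet} shows that $P_tx\to h(x)1$ as $t\to\infty$. On the coefficients of the adjoint module, $\LL$ acts as $-\lambda$, where
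\[
\lambda:=\inn{e_0,FEe_0}>0 .
\]

For matrices $x,y$ over $\B$, the coproduct of $FE$ gives
\begin{equation}\label{eq:FE}
FE\la(xy)=(FE\la x)y+x(FE\la y)+(E\la x)(F\la y)+q_s^{-2}(F\la x)(E\la y).
\end{equation}
By \eqref{eq:actions} we have $F\la x=-(E\la x^*)^*$ for $x\in\B$. Hence
\begin{equation}\label{eq:leibniz}
\LL(xy)=\LL(x)y+x\LL(y)+\Gamma^+(x,y^*)+\Gamma^-(x^*,y),\qquad x,y\in\B .
\end{equation}
In particular, the carr\'e du champ of a selfadjoint element is $\Gamma(x)=\Gamma^+(x)+\Gamma^-(x)$.

Invariant Markov semigroups on quantum homogeneous spaces are studied in general in \cite{DFW}. We give a direct proof that $(P_t)$ is one.

\begin{lemma}\label{l:markov}
Each $P_t$ extends to a unital completely positive map on $C(M_q)$.
\end{lemma}

\begin{proof}
Consider first $S_q^2$. The weight zero component of $x\in\OO(S_q^2)$ for the action $\ra$ has the form $x_0(b^*b)$ with $x_0$ a polynomial. The functionals $\psi_k(x):=x_0(q^{2k})$, $k\geq0$, are states, and $\epsilon(x)=x_0(0)$. The functional $\epsilon\LL=-FE$ depends only on $x_0$. Since $\epsilon\pa(b^*b)=0$, it vanishes on $(b^*b)^j$ for $j\geq2$ by \eqref{eq:leibniz}. Applying \eqref{eq:leibniz} and \eqref{eq:podles} to $(ab^*)(ba^*)=q^{-2}b^*b(1-b^*b)$ gives $\epsilon\LL(b^*b)=q^{-1}$. Thus
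\[
\epsilon\LL(x)=q^{-1}x_0'(0)=\lim_{k\to\infty}q^{-2k-1}(\psi_k-\epsilon)(x).
\]

In general, let $r_s\colon\A\to\OO(SU_{q_s}(2))$ be the restriction to the subalgebra generated by $E,F,K^{\pm1}$. It maps $\B$ into $\OO(S^2_{q_s})$, and $\Delta(\B)\subseteq\A\ot\B$. The maps $T_k:=\EE\circ(\id\ot\psi_kr_s)\Delta$ are unital and completely positive on $C(M_q)$, and they preserve the isotypic components. On each component, $q_s^{-2k-1}(T_k-\id)$ converges to $\LL$. The exponentials of these generators are unital completely positive maps converging pointwise to $P_t$.
\end{proof}

We also record a trace formula.

\begin{lemma}\label{l:trace}
Let $W$ be an irreducible module, $p$ the projection onto its top component and $\Pi:=upu^*\in\End(W)\ot\B$. Then $E\la\Pi=-u\,pE\,u^*$ and
\[
(\Tr\ot\,\epsilon)(Qp\,\LL\Pi)=-\Tr(Qp\,EFK).
\]
\end{lemma}

\begin{proof}
Since $Ep=0$, we have $\ad(E)(p)=-pE$ and $\ad(FE)(p)=pEFK-FpEK$. The corepresentation $(\id\ot r)(u)$ commutes with $p$, so \eqref{eq:qtrace} gives $(\Tr\ot\,\epsilon\EE)(Qp\,uYu^*)=\Tr(QpY)$ for all $Y$. Take $Y=\ad(FE)(p)$ and use $pFp=0$.
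\end{proof}

\section{The $R$-matrix exchanges left and right derivatives}\label{sec:R}

The universal $R$-matrix satisfies
\[
R\Delta(\cdot)=\Delta^{\mathrm{op}}(\cdot)R,\quad (\id\ot\Delta)R=R_{13}R_{12},\quad (S\ot\id)R=R^{-1},\quad R^*=R_{21}.
\]
It is the product of a Cartan factor, which acts by $q^{(\mu,\nu)}$ on tensors of weights $\mu$ and $\nu$, and a series $1+\sum_{\beta>0}\Theta_\beta$. The first leg of $\Theta_\beta$ is a polynomial of weight $-\beta$ in the $F_i$, and the second is a polynomial of weight $\beta$ in the $E_i$. The term $\Theta_{\alpha_s}$ is a non-zero multiple of $F\ot E$. See \cite[Section 2.6]{NeTu}. Consequently:
\begin{itemize}
\item[(R)] The operators $R^{\pm1}$ are sums of terms which lower the degree of the first leg by some $k\geq0$ and raise that of the second leg by $k$. The part with $k=0$ fixes every elementary tensor in which one factor is $\U_0$-invariant.
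\end{itemize}

Let $W$ be a module. Letting the first legs of $R_{21}$ and $R^{-1}$ act on $W$, we obtain matrices $l^+$ and $l^-$ of functionals on $\A$. These are the $L$-operators of \cite{FRT}.

\begin{prop}\label{p:conj}
For every module $W$, with $u=u^W$, and every $x\in\A$ we have
\[
x\ra l^\pm=u\,(l^\pm\la x)\,u^*\qquad\text{and}\qquad (l^+\la x)^*=l^-\la x^* .
\]
\end{prop}

\begin{proof}
Both $l=R_{21}$ and $l=R^{-1}$ satisfy $l\Delta^{\mathrm{op}}(\cdot)=\Delta(\cdot)l$. For a second module $W'$ with corepresentation $u'$, this means that
\begin{equation}\label{eq:RTT}
l_{12}\,u'_{23}\,u_{13}=u_{13}\,u'_{23}\,l_{12}\qquad\text{in }\End(W\ot W')\ot\A .
\end{equation}
This is the first identity for the entries $x$ of $u'$, and these span $\A$. The second identity follows from \eqref{eq:actions} and $\big((\id\ot S)R_{21}\big)^*=(R_{21}^{-1})^*=R^{-1}$.
\end{proof}

We call an irreducible module $W$ \emph{two-step} if it has exactly two graded components, the top one $W_+$ and the bottom one $W_-$. For Grassmannians, Lagrangian Grassmannians and spinor varieties, the vector representation is two-step. For quadrics, the spin or half-spin representations are two-step. These cases exhaust the irreducible flag manifolds of classical type.

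Let $W$ be two-step and let $p$ be the projection onto $W_+$. By (R), for $x\in\B$ we may write
\[
l^-\la x=1\ot x+(q^{-1}-q)\nabla_W(x),\qquad\text{where}\quad \nabla_W(x)=(1-p)\nabla_W(x)p .
\]
Since $x\mapsto l^-\la x$ is multiplicative, $\nabla_W$ is a derivation. The term $\Theta_{\alpha_s}$ shows that, in a weight basis, one of its entries is a non-zero multiple of $\pa$. For matrices $x$ over $\B$ we define
\[
L_W(x):=\max\{\|\nabla_W(x)\|,\|\nabla_W(x^*)\|\}.
\]
Put $\delta(x):=(q^{-1}-q)^{-1}\,x\ra(l^--l^+)\in\End(W)\ot\B$. Proposition \ref{p:conj}, and the fact that $P_t$ commutes with $\ra$, give
\begin{equation}\label{eq:delta}
\delta(x)=u\big(\nabla_W(x)-\nabla_W(x^*)^*\big)u^*\qquad\text{and}\qquad \delta(P_tx)=P_t\delta(x).
\end{equation}

\begin{lemma}\label{l:rankone}
Let $M=\cc P^n$. There are two-step modules $W,W'$ and constants $c,c'>0$ such that, for all matrices $x$ over $\B$,
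\[
\Gamma^+(x)=c\,\nabla_W(x)\nabla_W(x)^*\qquad\text{and}\qquad\Gamma^-(x)=c'\,\nabla_{W'}(x)^*\nabla_{W'}(x).
\]
\end{lemma}

\begin{proof}
Among the vector representation and its dual, choose $W$ with $\dim W_-=1$ and $W'$ with $\dim W'_+=1$. Then $\nabla_W(x)=(1-p)u^*\delta(x)up$ is a row $(a_j)$. Since $\delta(x)$ has entries in $\B$, we have $(\id\ot r)\Delta(a_j)=\sum_ka_k\ot v_{kj}$, where $v$ is the product of a character of $H_q$ and its corepresentation on $W_+$. As $v$ is unitary and irreducible, the orthogonality relations for $H_q$ give $\EE(a_ja_j^*)=c_j\sum_ka_ka_k^*$, with $c_j>0$ independent of $x$. One of the $a_j$ is a fixed non-zero multiple of $\pa x$, so the first formula follows. For the second, apply the same argument to the row $\nabla_{W'}(x)^*$.
\end{proof}

\section{The heat semigroup is a strict contraction}\label{sec:contraction}

In this section $W$ is a two-step module, $\Pi:=upu^*$ and $\Pi^\perp:=1-\Pi$.

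\begin{lemma}\label{l:leak}
With $c:=\Tr(Qp)/\Tr(Q)$ we have $\LL\Pi=-\lambda(\Pi-c)$.
\end{lemma}

\begin{proof}
The $\U_0$-modules $W_\pm$ are irreducible and inequivalent, so the $\ad(\U_0)$-invariant elements of $\End(W)$ are spanned by $1$ and $p$. As in the classical case, $\End(W)$ contains a copy of the adjoint module, and this copy contains a non-zero $\U_0$-invariant vector. Hence $p-c1$ lies in this copy for some scalar $c$. By \eqref{eq:actions}, the entries of $\Pi-c$ are then coefficients of the adjoint module. They are eigenvectors of $\LL$ with eigenvalue $-\lambda$, and they are annihilated by $h$. The latter fact and \eqref{eq:qtrace} determine $c$.
\end{proof}

Together with Lemma \ref{l:trace} this gives $\lambda(1-c)\Tr(Qp)=\Tr(Qp\,EFK)$. For $G=SU(n)$, $s=k$ and $W=\cc^n$ we have $\Tr(Qp\,EFK)=q^{2k-n}$, $\Tr(Qp)=q^{k-n}[k]$ and $1-c=q^k[n-k]/[n]$. On the Grassmannian of $k$-planes in $\cc^n$ we therefore get
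\begin{equation}\label{eq:lambda}
\lambda=\frac{[n]}{[k][n-k]} .
\end{equation}

The next lemma says that, to first order, the heat flow does not transfer one off-diagonal corner into the other.

\begin{lemma}\label{l:corner}
If $Z\in\End(W)\ot\B$ satisfies $Z=\Pi Z\Pi^\perp$, then $\Pi^\perp\LL(Z)\Pi=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:trace} we have $\Pi^\perp(E\la\Pi)=0=(E\la\Pi)\Pi$. Expand $FE\la(\Pi Z)$ using \eqref{eq:FE}, and multiply by $\Pi^\perp$ on the left and by $\Pi$ on the right. Since $Z\Pi=0$, the only term left is
\[
q_s^{-2}\,\Pi^\perp(F\la\Pi)(E\la Z)\Pi .
\]
Applying $E$ to $Z\Pi=0$ and multiplying by $\Pi$ on the right gives $(E\la Z)\Pi=-Z(E\la\Pi)\Pi=0$. Thus $\Pi^\perp(FE\la Z)\Pi=0$, and the claim follows because $\EE$ is a $\B$-bimodule map.
\end{proof}

\begin{theorem}\label{t:contraction}
For every matrix $x$ over $\B$ and every $t\geq0$,
\[
\|\nabla_W(P_tx)\|\leq e^{-\lambda t/2}\|\nabla_W(x)\| .
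\]
\end{theorem}

\begin{proof}
We keep the notation $\Pi$ for its matrix amplifications. By \eqref{eq:delta} we have $\delta(P_tx)=Y_t+Z_t$, where
\[
Y_t=u\nabla_W(P_tx)u^*=\Pi^\perp Y_t\Pi\qquad\text{and}\qquad Z_t=\Pi Z_t\Pi^\perp .
\]
For $\tau>0$, the second identity in \eqref{eq:delta} gives
\[
Y_{t+\tau}=\Pi^\perp P_\tau(Y_t)\Pi+\Pi^\perp P_\tau(Z_t)\Pi .
\]
The $Z_t$ stay in a bounded subset of a finite dimensional $\LL$-invariant space. By Lemma \ref{l:corner}, the last term is therefore $O(\tau^2)$, uniformly in $t$.

By Lemma \ref{l:markov}, the amplification of $P_\tau$ has a Stinespring representation $v^*\pi(\cdot)v$. Then
\[
\Pi^\perp P_\tau(Y_t)\Pi=\big(\pi(\Pi^\perp)v\Pi^\perp\big)^*\,\pi(Y_t)\,\big(\pi(\Pi)v\Pi\big).
\]
Lemma \ref{l:leak} gives $P_\tau(\Pi)=c+e^{-\lambda\tau}(\Pi-c)$, so the squared norms of the two outer factors are
\[
\|\Pi^\perp P_\tau(\Pi^\perp)\Pi^\perp\|=1-c+ce^{-\lambda\tau}\quad\text{and}\quad
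\|\Pi P_\tau(\Pi)\Pi\|=c+(1-c)e^{-\lambda\tau}.
\]
Their geometric mean is at most their arithmetic mean, and hence
\[
\|Y_{t+\tau}\|\leq\tfrac12(1+e^{-\lambda\tau})\,\|Y_t\|+C\tau^2 .
\]
Iterating $n$ times with step $\tau=t/n$ and letting $n\to\infty$ gives $\|Y_t\|\leq e^{-\lambda t/2}\|Y_0\|$.
\end{proof}

With Lemma \ref{l:rankone} we obtain:

\begin{cor}\label{c:projective}
If $M=\cc P^n$, then $\|\Gamma^\pm(P_tx)\|\leq e^{-\lambda t}\|\Gamma^\pm(x)\|$ for all matrices $x$ over $\B$.
\end{cor}

\section{The braiding bounds the curvature from above}\label{sec:upper}

In this section $M_q$ is arbitrary. We construct a row $z$ of local coordinates whose gradient is largest at the classical point $\epsilon$. We then add a cubic term which keeps the maximum at $\epsilon$ but changes the rate at which it decays.

Let $u$ be the corepresentation of the adjoint module $V$, written in an orthonormal weight basis containing $e_0$. Let $T$ be the top component of $V$, $p$ the projection onto $T$, and $\Pi:=upu^*$. We write $i\in T$ when the $i$th basis vector lies in $T$. Put
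\[
w_i:=Q_{ii}/\Tr(Qp)\qquad\text{and}\qquad\tr(Y):=\sum_{i\in T}w_iY_{ii}.
\]
Then $\tr$ is a faithful state on $\End(T)$, and $\tr_2:=\tr\ot\tr$ is a faithful state on $\End(T\ot T)$. For $\alpha,\beta\in\A$ we write $\inn{\alpha,\beta}:=q_s\EE(\alpha\beta^*)$.

The vector $Ee_0$ is a non-zero element of the irreducible $\U_0$-module $T$. Averaging the projection onto it over $H_q$ gives a positive multiple of $p$. We may therefore multiply the elements $u_{i0}\in\B$ by a common positive constant to obtain elements $z_i$ such that
\begin{equation}\label{eq:frame}
\inn{\omega_i,\omega_j}=\Pi_{ij},\qquad\text{where }\omega_i:=\pa z_i .
\end{equation}
Let $z$ be the row $(w_i^{1/2}z_i)_{i\in T}$ and put $m:=1-\Gamma^+(z)\in\B$. Then $0\leq m\leq1$, and
\begin{equation}\label{eq:m}
m=\sum_{i\in T,\,j\notin T}w_i\,u_{ij}u_{ij}^*=\sum_{i\in T,\,j\notin T}w_j\,u_{ji}u_{ji}^* .
\end{equation}
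The first expression comes from the unitarity of $u$, and the second from \eqref{eq:qtrace} with $Y=p$.

\begin{lemma}\label{l:adjoint}
We have $\|\Gamma^+(z^*)\|<1$.
\end{lemma}

\begin{proof}
The module $V$ is selfdual and its non-zero weights have multiplicity one. For $i\in T$ we thus have $z_i^*=\gamma_iz_{i'}$, where $i'$ is the index of the opposite weight and $\gamma_i\in\cc$. By \eqref{eq:orth}, $|\gamma_i|^2=h(z_i^*z_i)/h(z_{i'}z_{i'}^*)=Q_{ii}^{-1}$. Since $\|\Pi\|=1$, formula \eqref{eq:frame} gives
\[
\|\Gamma^+(z^*)\|\leq\max_{i\in T}w_i|\gamma_i|^2=1/\Tr(Qp).
\]
The weights of $T$ are positive roots and $q<1$, so $Q_{ii}>1$ for $i\in T$.
\end{proof}

Let $J$ be the right ideal of $\A$ generated by the entries of $pu(1-p)$ and $(1-p)up$.

\begin{lemma}\label{l:ideal}
The right ideal $J$ is a two-sided $*$-ideal contained in $\ker\epsilon$. Moreover:
\begin{enumerate}
\item for each $\alpha\in J$ there is a constant $C$ with $\alpha\alpha^*+\alpha^*\alpha\leq Cm$;
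\item $\EE(J^k)\subseteq J^k$, and $E\la$ and $F\la$ map $J^{k+1}$ into $J^k$;
\item $m\in J^2$, and $z_i$, $\pa(z_i^*)$ and $\Pi_{ij}-\delta_{ij}$ belong to $J$ for $i,j\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:RTT} we have $u'_{23}u_{13}=l_{12}^{-1}u_{13}u'_{23}l_{12}$ for every module $W'$. By (R), $l=R_{21}$ and its inverse preserve $T\ot W'$. Multiply the identity by $1-p$ on the left and by $p$ on the right, in the first leg. This shows that the entries of $u'_{23}\big((1-p)up\big)_{13}$ lie in $J$. The entries of $u'_{23}\big(pu(1-p)\big)_{13}$ are treated in the same way using $l=R^{-1}$, which preserves $T^\perp\ot W'$. Hence $J$ is two-sided. Modulo $J$, the matrix $u$ commutes with $p$, and therefore so does $u^*=u^{-1}$. This gives $J^*=J$. The generators are clearly annihilated by $\epsilon$.

By \eqref{eq:m}, $m$ is a combination with positive coefficients of the elements $gg^*$, where $g$ runs through the generators of $J$. Thus $\alpha\alpha^*\leq Cm$ for $\alpha\in J$, and (1) follows since $J^*=J$. The span of the generators is $\U_0$-invariant, so $J^k$ is a $\U_0$-submodule and is preserved by $\EE$. The rest of (2) follows from the twisted Leibniz rules for $E$ and $F$. For (3), recall that $\pa(z_i^*)=\gamma_i\omega_{i'}$ with $i'\notin T$. The other claims are immediate.
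\end{proof}

The following cutoff functions are obtained by the convexity argument which is used to construct quasi-central approximate units \cite{Arv}.

\begin{lemma}\label{l:cutoff}
There are convex combinations $\chi_n$ of powers of $1-m$ such that
\[
\|\chi_n\alpha\|+\|\alpha\chi_n\|\to0,\qquad\|z_i\,\pa\chi_n\|\to0,\qquad\|[\omega_i,\chi_n]\|\to0
\]
for all $\alpha\in J$ and $i\in T$.
\end{lemma}

\begin{proof}
Put $r_n:=(1-m)^n$. For $\alpha\in J$, Lemma \ref{l:ideal}(1) and functional calculus give
\[
\|r_n\alpha\|+\|\alpha r_n\|\leq C(n+1)^{-1/2}\qquad\text{and}\qquad\|\alpha r_nm\|\leq C(n+1)^{-3/2}.
\]
In particular $(1-r_n)$ is an approximate unit for the closure $\overline J$. We have $\pa m\in J$ and
\[
z_i\,\pa r_n=-\sum_{k+l=n-1}(z_ir_k)\big(\pa(m)r_l\big).
\]
Hence $\|z_i\pa r_n\|\leq C$ and $\|z_i\pa(r_n)m\|=O(n^{-1/2})$. The commutators $[\omega_i,r_n]$ also form a bounded sequence in $J$, and $[\omega_i,r_n]m\to0$.

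A bounded sequence $(a_n)$ in $\overline J$ with $a_nm\to0$ tends weakly to zero. Indeed, $a_n(1-r_k)\to0$ for each fixed $k$. For a positive functional $\varphi$ on $\overline J$, the Cauchy--Schwarz inequality shows that $\varphi(a_nr_k)\to0$ as $k\to\infty$, uniformly in $n$.

Apply Mazur's theorem jointly to the finitely many sequences above. It yields convex combinations $\chi_n$ of $\{r_k\mid k\geq n\}$ for which the last two limits hold. The first limit holds for any such combinations.
\end{proof}

Let $\sigma$ be the restriction to $T\ot T$ of the braiding $\mathrm{flip}\circ R$ of $V\ot V$. It is selfadjoint, and it commutes with $\U_0$ and with $Q\ot Q$. From now on, all indices run over $T$.

\begin{lemma}\label{l:braid}
The following hold.
\begin{enumerate}
\item $\omega_iz_j=\sum_{k,l}\sigma_{ij,kl}\,z_k\omega_l$.
\item If $N\in\End(T\ot T)$ commutes with $\U_0$, then $(\id\ot\tr)(N)=\tr_2(N)1$.
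\item The number $q^{(\theta,\theta)}$ is an eigenvalue of $\sigma$. If $M$ has rank at least two, then $\sigma$ also has an eigenvalue of modulus greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $Ee_0$ has top degree, so (R) shows that the braiding maps $e_0\ot Ee_0$ to $Ee_0\ot e_0$. Since the braiding commutes with $u_{13}u_{23}$ and preserves the total degree, (1) follows. By \eqref{eq:qtrace}, the partial trace in (2) commutes with the corepresentation of $H_q$ on $T$. It is therefore a scalar.

A highest weight vector for $\U_0$ in $T\ot T$ is also killed by $E$, so it is a highest weight vector of $V\ot V$. If its weight is $\nu$, then $\sigma^2=R_{21}R$ acts on it by $q^{(\nu,\nu+2\rho)-2(\theta,\theta+2\rho)}$, see \cite[Section 8.4]{KlSc}. On the vector of weight $2\theta$, the operator $\sigma$ itself acts by $q^{(\theta,\theta)}$.

In rank at least two, Schmid's theorem \cite{Sch} states that the classical symmetric square of $T$ has the highest weights $2\theta$ and $\theta+\beta$, where $\beta$ is a long root orthogonal to $\theta$. Tensor products decompose as in the classical case, so $\nu=\theta+\beta$ occurs in $T\ot T$. There $\sigma^2$ acts by $q^{(\beta-\theta,2\rho)}>1$.
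\end{proof}

\begin{prop}\label{p:upper}
Let $N$ be a real linear combination of spectral projections of $\sigma$ for eigenvalues different from $-1$, with $\tr_2(N)=1$. Put $g_n:=\sum_iw_i\,z_i\chi_nz_i^*$. Suppose that $\gamma,\eta>0$ are such that
\begin{equation}\label{eq:hyp}
2\gamma\tr_2(\sigma N)\,g_n\leq(1-\eta)m\qquad\text{for all large }n .
\end{equation}
Then $\Riccb(L_\Gamma)\leq\lambda-\gamma$.
\end{prop}

\begin{proof}
Choose a function $Z$ of $\sigma$ with $Z(1+\sigma)=N$, and put $f_{ij}:=\sum_{k,l}Z_{ij,kl}z_kz_l$. By Lemma \ref{l:braid}(1),
\begin{equation}\label{eq:df}
\pa f_{ij}=\sum_{k,l}N_{ij,kl}\,z_k\omega_l .
\end{equation}
Let $y_n$ be the row $(w_i^{1/2}y_{n,i})_i$, where
\[
y_{n,i}:=\sum_jw_j\,f_{ij}\,\chi_n\,z_j^*\in\B\cap J^3 .
\]
Our test element is $x_n:=z+\gamma y_n$.

\emph{Step 1: $L_\Gamma(x_n)\leq1$ for large $n$.}
Call a sequence \emph{negligible} if it is a finite sum of sequences $\EE(\alpha\beta_n\alpha')$ with fixed $\alpha,\alpha'\in J$ and $\|\beta_n\|\to0$. By Lemma \ref{l:ideal}(1), the real part of a negligible sequence is bounded above by $o(1)m$. We have
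\begin{equation}\label{eq:dy}
\pa y_{n,i}=\sum_jw_j\Big(\pa(f_{ij})\chi_nz_j^*+f_{ij}\pa(\chi_n)z_j^*+f_{ij}\chi_n\pa(z_j^*)\Big).
\end{equation}
By \eqref{eq:df} and Lemma \ref{l:cutoff}, this has the form $\sum_kz_k\beta_{n,k}$ with $\|\beta_{n,k}\|\to0$. Hence $\Gamma^+(y_n)$ is negligible.

Next insert \eqref{eq:dy} into $\Gamma^+(y_n,z)=\sum_iw_i\inn{\pa y_{n,i},\omega_i}$. The second and third terms contribute expectations of
\[
z_k\,\big(z_l\pa\chi_n\big)\,z_j^*\omega_i^*\qquad\text{and}\qquad z_k\,\big(z_l\chi_n\big)\,\pa(z_j^*)\omega_i^*,
\]
which are negligible. In the first term we use \eqref{eq:df}, and we rewrite $z_j^*\omega_i^*=(\omega_iz_j)^*$ by Lemma \ref{l:braid}(1). Since $\sigma$ is selfadjoint and commutes with $Q\ot Q$, the result is
\[
\sum_{i,j,k,l}w_iw_j(\sigma N)_{ij,kl}\;z_k\inn{\omega_l\chi_n,\omega_j}z_i^* .
\]
By \eqref{eq:frame} and Lemmas \ref{l:ideal}(3) and \ref{l:cutoff}, we have $\|\inn{\omega_l\chi_n,\omega_j}-\delta_{lj}\chi_n\|\to0$. Lemma \ref{l:braid}(2) now shows that $\Gamma^+(y_n,z)-\tr_2(\sigma N)g_n$ is negligible. Altogether,
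\[
\Gamma^+(x_n)\leq1-m+2\gamma\tr_2(\sigma N)g_n+o(1)m,
\]
and by \eqref{eq:hyp} the right hand side is at most $1$ for large $n$.

For the adjoint, the Leibniz rule and Lemma \ref{l:cutoff} give $\|\pa(z_j\chi_nf_{ij}^*)\|\to0$. Hence $\|\Gamma^+(x_n^*)\|<1$ for large $n$ by Lemma \ref{l:adjoint}.

\emph{Step 2: $\LL y_{n,i}\equiv z_i$ modulo $J^2$.}
We have $\LL z_k=-\lambda z_k\in J$ and $\pa(z_k^*)\in J$, so \eqref{eq:leibniz} gives $\LL f_{ij}\in J$. Since $f_{ij}(\chi_n-1)\in J^4$, Lemma \ref{l:ideal}(2) then gives $\LL(f_{ij}\chi_n)\in J$. Apply \eqref{eq:leibniz} to the product of $f_{ij}\chi_n\in J^2$ and $z_j^*$. All terms except the one with $\Gamma^+$ lie in $J^2$. Thus, modulo $J^2$,
\[
\LL y_{n,i}\equiv\sum_jw_j\inn{\pa(f_{ij}\chi_n),\omega_j}\equiv\sum_{j,k}w_jN_{ij,kj}\,z_k=\tr_2(N)z_i=z_i .
\]

\emph{Step 3: conclusion.}
For a row $x$ put $\Lambda(x):=\operatorname{Re}\epsilon\big(\Gamma^+(x,z)\big)$. Then $\Lambda(z)=1$, and $\Lambda(x)\leq L_\Gamma(x)$ by the Cauchy--Schwarz inequality. By Lemma \ref{l:ideal}(2), $\Lambda$ vanishes on rows with entries in $J^2$. Hence $\Lambda(x_n)=1$, and Step 2 gives $\Lambda(\LL x_n)=-\lambda+\gamma$.

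Fix $n$ with $L_\Gamma(x_n)\leq1$. If \eqref{eq:intro} holds for $L_\Gamma$ and $x_n$, then $\Lambda(P_tx_n)\leq e^{-\kappa t}$, with equality at $t=0$. Differentiating at $t=0$ gives $\kappa\leq\lambda-\gamma$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{t:contraction} to $x$ and to $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose first that $M$ has rank at least two. By Lemma \ref{l:braid}(3), $\sigma$ has two distinct eigenvalues different from $-1$. Since $\tr_2$ is faithful, some real combination $N$ of the two spectral projections satisfies $\tr_2(N)=1$ and $\tr_2(\sigma N)=0$. Then \eqref{eq:hyp} holds with $\eta=1/2$ for every $\gamma>0$, and so $\Riccb(L_\Gamma)=-\infty$.

Now let $M=\cc P^d$. Corollary \ref{c:projective} gives $\Riccb(L_\Gamma)\geq\lambda/2$. For the reverse inequality, let $N$ be the multiple of the spectral projection for the eigenvalue $q^2$ which has $\tr_2(N)=1$. Then $\tr_2(\sigma N)=q^2$. Let $0<\gamma<\lambda/2$ and choose $\eta>0$ with $2\gamma<(1-\eta)\lambda$. It suffices to verify \eqref{eq:hyp}.

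Put $g:=\sum_iw_iz_iz_i^*$. Then $0\leq g_n\leq g\leq Cm$ and $\|g_n\|\to0$. Formulas \eqref{eq:leibniz} and \eqref{eq:frame} give $\epsilon\LL(g)=1$. To compute $\epsilon\LL(m)$ we may assume that $s=1$. The weights of $T$ are then $\alpha_1+\dots+\alpha_k$ for $1\leq k\leq d$. On these, $Q$ acts by $q^{-2k}$, and $EFK$ acts by $q^2[2]$ for $k=1$ and by $q$ otherwise. Lemma \ref{l:trace} and \eqref{eq:lambda} give
\[
\epsilon\LL(m)=\frac{\Tr(Qp\,EFK)}{\Tr(Qp)}=\frac{q^{1-d}[d+1]}{q^{-1-d}[d]}=q^2\lambda .
\]

By \eqref{eq:qtrace}, the elements $m$, $g$ and $g_n$ are invariant under the action $\ra$ of $\U_0$. The elements of $\OO(\cc P_q^d)$ with this invariance are the polynomials in a single positive element $\xi$, which satisfies $\epsilon(\xi)=0$ and has spectrum $\{0\}\cup\{q^{2k}\mid k\geq0\}$, see \cite{NYM}. For $X\in\U_0$ we have $\xi(XE)=\epsilon(X)\xi(E)=0$, so $r(\pa\xi)=0$. By \eqref{eq:leibniz} it follows that $\epsilon\LL(f(\xi))=f'(0)\,\epsilon\LL(\xi)$ for every polynomial $f$.

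Viewing $m$ and $g$ as functions of $\xi$, we conclude that $m/g\to q^2\lambda$ as $\xi\to0$. Thus
\[
2\gamma q^2g_n\leq2\gamma q^2g\leq(1-\eta)m
\]
outside a finite subset of the spectrum which does not depend on $n$. At a point of this subset, either $m=0$ and then $g_n=0$, or $m>0$ and the inequality holds for large $n$. This proves \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $\lambda=q+q^{-1}$ by \eqref{eq:lambda}, and $\Gamma^+(x)=q\,\pa x(\pa x)^*$. By Corollary \ref{c:projective} and \eqref{eq:podles}, the first inequality holds on $\OO(S_q^2)$. For $x\in C^{\Lip}(S_q^2)$, use \cite[Theorem B]{AKK2} to choose $y_n\in\OO(S_q^2)$ with $y_n\to x$ and $L_{D_q}(y_n)\leq L_{D_q}^{\max}(x)$. Then $P_ty_n\to P_tx$. The balls of $L_{D_q}^{\max}$ are norm closed because $D_q$ is selfadjoint. Hence $P_tx$ lies in $C^{\Lip}(S_q^2)$ and satisfies the first inequality. The second inequality follows from the first.

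For the remaining claims, put
\[
\zeta:=-q^2(ab^*+ba^*)\qquad\text{and}\qquad\omega:=a^{*2}-qb^{*2}.
\]
Then $\zeta=\zeta^*$, $\LL\zeta=-\lambda\zeta$, $\epsilon(\zeta)=0$ and $\epsilon(\omega)=1$. By \eqref{eq:podles} we have $\pa\zeta=q\omega$. Expanding with the relations \eqref{eq:su2} gives
\[
\omega\zeta=q^2\zeta\omega,\qquad\omega\omega^*=1-\zeta^2,\qquad\omega^*\omega=1-q^{-4}\zeta^2 .
\]
It follows that $\pa(\zeta^k)=q(1+q^2+\dots+q^{2k-2})\zeta^{k-1}\omega$. From \eqref{eq:leibniz} we then get
\[
\LL(\zeta^2)=q+q^3-[2][3]\zeta^2,\qquad\LL(\zeta^3)=\lambda(1+q^2+q^4)\zeta-[3][4]\zeta^3,
\]
and $\epsilon\LL(\zeta^k)=0$ for $k\geq3$. For $\gamma\in\rr$ consider the selfadjoint element
\[
x_\gamma:=\zeta+\frac{\gamma}{1+q^2+q^4}\,\zeta^3 .
\]
It satisfies
\begin{equation}\label{eq:xgamma}
\pa x_\gamma=q(1+\gamma\zeta^2)\omega\qquad\text{and}\qquad\epsilon(\pa P_tx_\gamma)=q\big(1+\lambda(\gamma-1)t\big)+O(t^2).
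\end{equation}

Take $\gamma=1/2$. Since $(1+\zeta^2/2)^2(1-\zeta^2)=1-\frac34\zeta^4-\frac14\zeta^6\leq1$, we have $L_{D_q}(x_{1/2})=q$. On the other hand, \eqref{eq:xgamma} gives $L_{D_q}(P_tx_{1/2})\geq q(1-\lambda t/2)+O(t^2)$. Hence $\Ric(L_{D_q})=\lambda/2$. As $L_{D_q}$ is a lower semicontinuous Lip-norm, the rate is also optimal for $d_q$.

Finally, we have
\[
\Gamma(x_\gamma)=q^3(1+\gamma\zeta^2)^2(1-\zeta^2)+q(1+\gamma q^{-4}\zeta^2)^2(1-q^{-4}\zeta^2).
\]
Therefore $\epsilon\Gamma(x_\gamma)=q+q^3$ and $\epsilon\LL\Gamma(x_\gamma)=(2\gamma-1)(q^3+q^{-3})(q+q^3)$. Also $\epsilon\Gamma(y)=\lambda|\epsilon(\pa y)|^2$ for selfadjoint $y$. Suppose that the Bakry--\'Emery estimate holds with constant $\kappa$. Evaluating it for $x_\gamma$ at $\epsilon$ and differentiating at $t=0$ gives
\[
2\kappa\leq(2\gamma-1)(q^3+q^{-3})-2(\gamma-1)(q+q^{-1}).
\]
Since $q^3+q^{-3}>q+q^{-1}$, the right hand side tends to $-\infty$ as $\gamma\to-\infty$. This is a contradiction.
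\end{proof}

To pass from curvature to entropy we adapt the classical semigroup proof of Gaussian concentration \cite{Led} to the non-tracial state $h$. Transport inequalities for quantum channels are derived from curvature bounds in \cite{GaRo}.

\begin{prop}\label{p:transport}
Let $M=\cc P^n$. For every state $\mu$ on $C(M_q)$ of finite relative entropy and every selfadjoint $x\in\B$,
\[
\big(\mu(x)-h(x)\big)^2\leq\frac4\lambda\,I(x)\,S(\mu\,|\,h),\qquad\text{where}\quad I(x):=\int_0^1\|\Gamma^+(x)\|^{v}\|\Gamma^-(x)\|^{1-v}\,dv .
\]
\end{prop}

\begin{proof}
The modular group of $h$ is $\tau_t(y)=Q^{-it}\la y\ra Q^{-it}$, normalised so that $h(y\tau_i(y'))=h(y'y)$. It preserves $\B$, and $\pa\tau_{iv}(x)=q^{2v}\tau_{iv}(\pa x)$. Define $k_v\in C(M_q)$ by $k_0=1$ and $\frac{d}{dv}k_v=k_v\tau_{iv}(x)$.

We use the following facts from Araki's perturbation theory, see \cite[Section 5.4.1]{BrRo} and \cite[Chapter 12]{OhPe}. The functional $h^x(y):=h(yk_1)$ on $C(G_q)$ is positive. It satisfies the KMS condition for a group $\tau^x$ with $\tau^x_{iv}(y)=k_v\tau_{iv}(y)k_v^{-1}$ for $y\in\A$. Moreover, for $\beta\in\rr$,
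\begin{equation}\label{eq:araki}
\tfrac{d}{d\beta}h^{\beta x}(1)=h^{\beta x}(x)\qquad\text{and}\qquad\mu(x)\leq S(\mu\,|\,h)+\log h^x(1).
\end{equation}
We also have $h^x\circ\EE=h^x$, since $k_1\in C(M_q)$.

The elements $\tau_{iv}(x)$ lie in a finite dimensional subspace of $\B$. The Dyson series for $k_1$ therefore converges in the norm $\|\cdot\|+\|\pa(\cdot)\|$, and applying $\pa$ termwise gives
\[
\pa k_1=\int_0^1k_v\,\pa(\tau_{iv}x)\,k_v^{-1}k_1\,dv=\int_0^1q^{2v}\tau^x_{iv}(\pa x)\,k_1\,dv .
\]
For selfadjoint $y\in\B$, formula \eqref{eq:dirichlet} now yields
\[
-h^x(\LL y)=\int_0^1\phi(v)\,dv,\qquad\text{where}\quad\phi(v):=q^{2v-1}h^x\big((\pa y)^*\tau^x_{iv}(\pa x)\big).
\]
The function $\phi$ is holomorphic and bounded on the strip $0\leq\operatorname{Re}v\leq1$. On the line $\operatorname{Re}v=0$, the Cauchy--Schwarz inequality and the invariance of $h^x$ under $\tau^x$ and $\EE$ give
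\[
|\phi(v)|\leq h^x(1)\,\|\Gamma^-(y)\|^{1/2}\|\Gamma^-(x)\|^{1/2}.
\]
On the line $\operatorname{Re}v=1$, the KMS condition gives the same bound with $\Gamma^+$ in place of $\Gamma^-$.

Take $y=P_tx$. The three lines theorem and Corollary \ref{c:projective} give
\[
-h^x(\LL P_tx)\leq e^{-\lambda t/2}I(x)h^x(1).
\]
Integrating over $t\geq0$, we obtain $h^x(x)/h^x(1)\leq h(x)+2I(x)/\lambda$. Apply this to $\beta x$ with $\beta>0$ and integrate in $\beta$ using \eqref{eq:araki}. The result is $\log h^{\beta x}(1)\leq\beta h(x)+\beta^2I(x)/\lambda$. The second part of \eqref{eq:araki} then gives
\[
\mu(x)-h(x)\leq S(\mu\,|\,h)/\beta+\beta I(x)/\lambda .
\]
Minimising over $\beta>0$, and repeating the argument for $-x$, proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
For selfadjoint $x\in\OO(S_q^2)$ we have $\|\Gamma^\pm(x)\|=q^{\pm1}L_{D_q}(x)^2$, so $I(x)=L_{D_q}(x)^2\sinh(\hbar)/\hbar$. Since $\lambda=2\cosh\hbar$ and $d_q$ can be computed on $\OO(S_q^2)$, the claim follows from Proposition \ref{p:transport}.
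\end{proof}

\end{document}
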